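# Integrable quasi-linear differential-difference equations of arbitrary odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify integrable anti-symmetric quasi-linear differential-difference equations of order $(-n,n)$ for every odd $n$. We assume that the right-hand side is algebraic and that its leading coefficient satisfies an explicit non-degeneracy condition. Such lists were previously known only for $n\le 3$. An equation with a single higher symmetry belongs to one of five families, and the number of equations is given by a sum over the divisors of $n$. The proof also settles part of the problem for even $n$. There it produces a family of orders divisible by four which appears to be new, and for which we give a Lax representation.

## 1 Introduction

Integrable differential-difference equations are usually classified one order at a time, because the integrability conditions grow quickly with the order. In this paper we treat infinitely many orders at once for the equations

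$$u_t=F=F^+-\mathcal TF^+,\qquad F^+=u_nf(u,\dots,u_{n-1})+g(u,\dots,u_{n-1}),\qquad n\ge2. \tag{1}$$

Here $u_j=S^ju$, where $S$ is the shift operator, and $\mathcal T$ is the reflection $u_j\mapsto u_{-j}$.

Equations of order $(-1,1)$ were classified by Yamilov [1], and quasi-linear equations of order $(-2,2)$ by Garifullin, Yamilov and Levi [2]. Adler [3] derived necessary integrability conditions for any order. Mikhailov, Novikov and Wang [4] developed a perturbative form of such conditions and classified equations (1) for $n=3$. They obtained 17 equations and included each in a family of higher order equations. Their proof solves polynomial equations for Taylor coefficients, which must be set up anew for each order. The non-abelian version [5] also stops at $n=3$. Results for all orders exist for homogeneous evolutionary PDEs [6] and for scalar difference Lax operators with independent coefficients [7]. We know of none for equations (1).

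We assume that $f$ and $g$ are algebraic functions, as they are in all 17 equations of [4]. With $\partial_j=\partial/\partial u_j$, we also assume that

$$\sum_j\zeta^jS^{-j}\partial_j\log f\ne0\qquad\text{whenever }\zeta^n=1. \tag{2}$$

For $n=2$ and $\zeta=-1$ this is the condition defining Class I in [2]. Fourteen of the 17 equations satisfy (2).

Under these assumptions we obtain the complete list for every odd $n$ (Theorem 2). It contains $14,18,18,45$ equations for $n=3,5,7,9$. For even $n$ the list is complete when $f$, which turns out to be a polynomial in $u$, has only one root in $u$. It then contains a family that we have not found in the literature, beginning with

$$u_t=u\,(1-S^{-4})(uu_1u_2-u_1u_2u_3+u_2u_3u_4-u_2). \tag{3}$$

Section 2 recalls the integrability conditions. In Section 3 we show that they force a separation of variables in $F$. Section 4 contains the classification and the Lax representation. The cases left open are listed in Section 5.

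## 2 Integrability conditions

### 2.1 Notation

We use locally analytic functions of finitely many variables $u_j$, near a generic constant sequence $u_j=u^0$. A single subscript on such a function, or on a matrix of such functions, denotes a shift: $a_j=S^ja$. Subscripts on constants, on polynomials and on the one-variable functions $p_j,\lambda_j$ below are labels. A function *lives on* $[i,j]$ if it depends only on $u_i,\dots,u_j$.

With $\bar f=\mathcal Tf$, equation (1) satisfies

$$\partial_nF=f,\qquad \partial_{-n}F=-\bar f,\qquad \partial_i\partial_jF=0\quad(i<0<j). \tag{4}$$

If $E\in\operatorname{Im}(S-\zeta)$, then

$$\sum_s\zeta^sS^{-s}\partial_sE=0,\qquad \sum_s\zeta^sS^{-s}\partial_s\partial_{s+j}E=0. \tag{5}$$

If $E\in\operatorname{Im}(S^n-1)$, this holds for all $n$-th roots of unity. The sums over each residue class of $s$ modulo $n$ then vanish separately.

**Lemma 1.** *If $f$ satisfies (2) and $\theta_n/\theta=f_j/f$ for some $\theta\neq0$, then $n\mid j$.*

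*Proof.* Apply the first formula (5) to $\log(f_j/f)$ with a primitive $\zeta$. The result is $\zeta^j-1$ times the sum in (2). ∎

### 2.2 The first conditions

Let $F_*=\sum\partial_jF\,S^j$. A *symmetry of order* $j>0$ is a function $G$ with highest variable $u_j$ such that $G_t=F_*G$. Differentiation in $u_{j+n}$ gives $\theta_n/\theta=f_j/f$ for $\theta=\partial_jG$. Under (2), a symmetry of order greater than $n$ therefore has order at least $2n$.

**Theorem 1** (Adler [3, Section 3]). *If (1) has a symmetry of order at least $2n$, then there is a Laurent series $\Lambda$ in $S^{-1}$, with $\Lambda_{>0}=(F_*)_{>0}$, which satisfies $\Lambda_t=[F_*,\Lambda]$ in all positive powers of $S$.*

Put $A=(F_*)_{>0}$ and $R=F_*-\Lambda=r+O(S^{-1})$. Then

$$A_t=[R,A]_{>0}. \tag{6}$$

This is the only consequence of integrability that we use. Its leading term is

$$(\log f)_t=r-r_n. \tag{7}$$

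**Lemma 2.** *Let an operator $A=fS^n+hS^{n-k}+(\text{lower terms})$, $0<k<n$, satisfy (6), and let $f$ satisfy (2). Put $\gamma=f/f_{-k}$, $\eta=h/f_{-k}$ and $z=r_{-k}-r$. Then, for some function $\rho$,*

$$z_n-z=(\log\gamma)_t,\qquad \eta_t+z\eta=\rho-\gamma\rho_n. \tag{8}$$

*The form of (8) is preserved by $\eta\mapsto\eta+a-\gamma a_n$ and by $(\eta,\gamma,z)\mapsto(a\eta,\ \gamma a/a_n,\ z-a_t/a)$.*

*Proof.* For $0<i<k$, the coefficient $\theta$ of $S^{-i}$ in $R$ satisfies, inductively, $\theta f_{-i}=f\theta_n$. It vanishes by Lemma 1. The coefficient of $S^{n-k}$ in (6) is then $h_t=(r-r_{n-k})h+\rho f_{-k}-f\rho_n$, which by (7) is (8). The last statement follows by substitution. ∎

## 3 Structure of integrable equations

From now on (1) is algebraic and satisfies (2) and (6). As in [1, 2], we extract information by differentiating the conditions in their outermost variables.

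### 3.1 The leading coefficient

**Proposition 1.** $f=p_0(u)\,p_1(u_1)\cdots p_{n-1}(u_{n-1})$.

*Proof.* Otherwise choose $\sigma=\partial_i\partial_{i+s}\log f\ne0$ with $s\ge1$ maximal. For $b=a+n+s$, (4) gives

$$\partial_a\partial_b(\log f)_t=f_{a+s}\,\partial_a\partial_{a+s}\log f-\bar f_{a+n}\,\partial_{a+n}\partial_b\log f .$$

By (7) and (5), summation over $a\equiv i \pmod n$ yields $\sigma_n/\sigma=f_{i+s}/\bar f_{i+n}$. The right-hand side lives on $[i+1,i+s+n-1]$, so $\sigma$ depends on neither $u_i$ nor $u_{i+s}$. Then $f$ equals $\exp(\sigma u_iu_{i+s})$ times a factor free of $u_i$ and a factor free of $u_{i+s}$. This is impossible for algebraic $f$. ∎

Extend the labels of $p_j$ periodically modulo $n$ and put

$$q=p_0,\qquad \lambda_j=p_j'/p_j,\qquad \hat\lambda(\zeta)=\sum_{j=0}^{n-1}\zeta^j\lambda_j(u).$$

Conditions (2) and (7) say that, for all $\zeta^n=1$,

$$\hat\lambda(\zeta)\neq0,\qquad \hat\lambda(\zeta)F\in\operatorname{Im}(S-\zeta). \tag{9}$$

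**Lemma 3.** *If $\theta_n/\theta=f_af_b/(f_c\bar f_d)$ for some $\theta\ne0$, then $c\equiv a$ or $c\equiv b \pmod n$.*

*Proof.* By (5), $(\zeta^a+\zeta^b-\zeta^c)\hat\lambda(\zeta)=\zeta^d\hat\lambda(\zeta^{-1})$. Multiplying this by the same relation for $\zeta^{-1}$ gives $|\zeta^a+\zeta^b-\zeta^c|^2=1$ for all $\zeta$. If $c\not\equiv a,b$, the average of the left-hand side over $\zeta$ is at least 3. ∎

### 3.2 Separation of variables

Put $\pi^{(j)}=\prod_{i=1}^{j-1}p_{i-j}(u_i)$ and $s^{(j)}=\pi^{(j)}u_j$. Let $y^{(j)}(u_1,\dots,u_j)$, $1\le j\le n$, be $F_{j-n}$ with $u_i=u^0$ for all $i\le0$. Then $\partial_jy^{(j)}$ is a nonzero constant multiple of $\pi^{(j)}$. Let $\mathcal V$ be the span of $1,y^{(1)},\dots,y^{(n)}$.

**Proposition 2.** *Each $F_l$ with $l\le0$, regarded as a function of $u_1,u_2,\dots$, belongs to $\mathcal V$.*

*Proof.* For $l,m\in I=\{1-n,\dots,0\}$ put $\mathcal A_{lm}=\partial_{m+n}F_l$. Let $\mathcal R_{lm}$ be the coefficient of $S^{m-l}$ in $R$, shifted by $l$. Both matrices are lower triangular, $\mathcal A_{ll}=f_l$, and row $l$ of $\mathcal A$ lives on $[l,l+n]$. Equation (6) reads

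$$\mathcal A_t=\mathcal R\mathcal A-\mathcal A\mathcal R_n. \tag{10}$$

Inspecting its lowest and highest variables, we see that $\mathcal R$ lives on $[1-2n,n]$. For $i\in I$ and $1\le j\le n$, differentiation of (10) gives

$$\partial_{i-n}\mathcal R=\sum_{i'\le i}(\partial_{i-n}F_{i'})\,(\partial_{i'}\mathcal A)\mathcal A^{-1},\qquad 
S^n\partial_j\mathcal R=-\sum_{j'\ge j}(\partial_{j+n}F_{j'})\,\mathcal A^{-1}\partial_{j'}\mathcal A .$$

Define

$$\Gamma^{ij}=\partial_j\big((\partial_i\mathcal A)\mathcal A^{-1}\big)=\mathcal A\,\partial_i(\mathcal A^{-1}\partial_j\mathcal A)\,\mathcal A^{-1}.$$

The diagonal of $\Gamma^{ij}$ vanishes by Proposition 1. Suppose that $\Gamma^{ij}\neq0$ with $j-i$ maximal. Computing $S^n\partial_{i-n}\partial_j\mathcal R$ from both formulae and using (4), we get

$$\bar f_{i+n}\,S^n\Gamma^{ij}=f_j\,\mathcal A^{-1}\Gamma^{ij}\mathcal A .$$

A nonzero entry $\theta=\Gamma^{ij}_{lm}$ with $l-m>0$ minimal therefore satisfies $\theta_n/\theta=f_jf_m/(f_l\bar f_{i+n})$. By Lemma 3, $j=l+n$. But

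$$(\Gamma^{ij}\mathcal A)_{lm}=\partial_i\partial_j\partial_{m+n}F_l-\sum_{l'}\big((\partial_i\mathcal A)\mathcal A^{-1}\big)_{ll'}\,\partial_j\partial_{m+n}F_{l'}$$

is symmetric under $j\leftrightarrow m+n$. Hence $\theta f_m=(\Gamma^{i,m+n}\mathcal A)_{ll}=0$, a contradiction.

Thus all $\Gamma^{ij}$ vanish. It follows that $\mathcal A=\mathcal M\mathcal N$, where $\mathcal M$ lives on $I$ and $\mathcal N=(\partial_jy^{(i)})$ is the value of $\mathcal A$ at $u_{1-n}=\dots=u_0=u^0$. Integration in $u_1,\dots,u_n$ completes the proof. ∎

We record three consequences.

- **(V1)** For $s\ge0$, $F^+$ as a function of $u_{s+1},u_{s+2},\dots$ lies in $S^s\mathcal V$.
- **(V2)** An element of $\mathcal V$, as a function of $u_2,u_3,\dots$, lies in $S\mathcal V$.
- **(V3)** If $y\in\mathcal V$ has highest variable $u_j$, then $\partial_jy$ is a constant multiple of $\pi^{(j)}$.

**Proposition 3.** *All $q\lambda_j$ are affine functions, and $q$ is a polynomial of degree 1 or 2. If $q=u$, then $u_1\partial_1\mathcal V\subset\mathcal V$.*

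*Proof.* By (10),

$$Z:=\mathcal M^{-1}(\mathcal R\mathcal M-\mathcal M_t)=(\mathcal N_t+\mathcal N\mathcal R_n)\mathcal N^{-1}.$$

Comparing the two expressions, $Z$ lives on $[1-n,n]$. The matrix $K=\mathcal N\mathcal M_n$ lives on $[1,n]$, has diagonal $K_{ii}=\prod_{l=1}^np_{l-i}(u_l)$, and satisfies

$$K_t=ZK-KZ_n. \tag{11}$$

Solving (11) for $Z_n$ shows that the entries of $Z$, as functions of $u_1,\dots,u_n$, lie in $\mathcal V$. Differentiating (11) in $u_{1-n}$ gives $\partial_{1-n}Z=-\bar f_1(\partial_1K)K^{-1}$. So the entries of

$$\mathcal C=q(u_1)(\partial_1K)K^{-1}$$

lie in $\mathcal V$. The diagonal entries are $(q\lambda_{1-i})(u_1)$, so they are affine by (V3). In particular $q'$ is affine.

Since $p_j$ is algebraic, the rational function $\lambda_j$ has simple poles and rational residues, and it vanishes at infinity. If $q$ were constant, all $\lambda_j$ would vanish, contrary to (9). If $q=u$ or $q=u^2$, then each $p_j$ is a rational power of $u$.

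The matrix $\mathcal M_n$ depends on $u_1$ only through the factor $q(u_1)$ in its first row. Hence $\mathcal C$ is the Jacobian matrix of the functions $q(u_1)\partial_1y^{(i)}$ with respect to the $y^{(j)}$. It remains to show that $\mathcal C$ is constant when $q=u$.

Otherwise let $u_j$ be its highest variable. Then $C=\partial\mathcal C/\partial y^{(j)}$ is a nonzero, constant, strictly lower triangular matrix. Put $X=u_1\partial_1$. The matrix

$$X(K_t)-(XK)_t=\sum_{l=1}^n(\partial_lK)(XF_l-\delta_{l1}F_1)$$

does not depend on $u_{n+j}$, by (4) and because $Xf_1=f_1$. Substituting (11) and $XK=\mathcal CK$, we obtain $(\partial_{n+j}\mathcal C_t)K=-K\,\partial_{n+j}XZ_n$, that is,

$$\mathcal N_{jj}\,f_j\,CK=\frac{u_1}{u_{n+1}}\,\bar f_{n+1}\,S^n(\mathcal N_{jj})\,KC .$$

Take a nonzero entry $C_{ii'}$ with $i-i'$ minimal. Since $K_{ii}=f_i\,\mathcal N_{ii}/S^n(\mathcal N_{ii})$, the ratio $f_jf_{i'}/(f_i\bar f_{n+1})$ has the form $\theta_n/\theta$. Lemma 3 gives $i=j$. By the symmetry of second derivatives, $C_{ji'}=\partial\mathcal C_{jj}/\partial y^{(i')}=0$, a contradiction. ∎

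## 4 Classification of integrable equations

### 4.1 Classification results

Two equations are *equivalent* if they are related by an affine change of $u$ and a re-scaling of $t$. For a Laurent polynomial $m=\sum m_jS^j$ put $u^m=\prod u_j^{m_j}$. Given a factorisation $n=kl$, put $[j]=1+S^k+\dots+S^{(j-1)k}$. In the list below $\chi,\chi',\psi$ are monic polynomials in $S$ with rational coefficients.

**Theorem 2.** *Let equation (1) be algebraic, satisfy (2), and have a symmetry of order greater than $n$. Then $f=q(u)\prod_{j=1}^{n-1}p_j(u_j)$, where $q$ is a polynomial of degree 1 or 2. If $n$ is odd, or if $q$ has only one root, the equation is equivalent to exactly one of the following, where $n=kl$:*

$$u_t=u\,(1-S^{-n})\,\psi(S)\,u^\chi,\qquad \chi\psi=[l+1]; \tag{L1}$$

$$u_t=u\,(1-S^{-n})\,\psi(S)\big(u^\chi-S^ku^{\chi'}\big),\qquad \chi\psi=[l+1],\quad\chi'\psi=[l-1],\quad l\ge2; \tag{L2}$$

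$$u_t=u\,(1-S^{-n})\Big(\frac{1+S^N}{\phi}\,u^\chi-S^k\,\frac{1+S^{N-k}}{\phi}\,u^{\chi'}\Big),\qquad l\ge2; \tag{L3}$$

$$u_t=u(u+1)\Big(\prod_{j=1}^lu_{jk}-\prod_{j=1}^lu_{-jk}\Big); \tag{L4}$$

$$u_t=(1+u^2)\Big(u_n\prod_{j=1}^{l-1}\sqrt{1+u_{jk}^2}-u_{-n}\prod_{j=1}^{l-1}\sqrt{1+u_{-jk}^2}\Big),\qquad l\ge2. \tag{L5}$$

*In (L3), $N=(n+k)/2$ must be an integer, and*

$$\chi=\phi\,\frac{S^N-1}{S^k-1},\qquad\chi'=\phi\,\frac{S^{N-k}-1}{S^k-1},\qquad 
\phi=\begin{cases}1,& l\text{ odd},\\ 1+S^{k/2},& l\text{ even}.\end{cases}$$

*Conversely, each listed equation has the form (1) and satisfies (2). Each is either linked to a known integrable equation by a difference substitution or has a Lax representation.*

Counting cyclotomic factors gives the number of equations for odd $n$. With $\tau(j)$ the number of divisors of $j$, it is

$$\sum_{k\mid n}\big(2^{\tau(n+k)-\tau(k)}+1\big)+\sum_{k\mid n,\ k<n}\big(2^{\tau(k)}+2\big).$$

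**Example.** For $n=3$ we recover 14 equations of [4]. The other three have $f=uu_1u_2$ or $f=u/u_2$ and violate (2). For $n=5$, fifteen of the 18 equations belong to the families given in [4]. The rest are (L1) with $k=1$ and $\chi=1-S+S^2$, $1+S^2+S^4$ or $(1+S)(1+S+S^2)$.

**Remark.** For prime $n$ and factorised algebraic $f$, condition (2) fails only if all $p_j$ are proportional or $f(u,\dots,u)$ is constant. Indeed, on a common Riemann surface the forms $dp_j/p_j$ have integer residues, and $1+S+\dots+S^{n-1}$ is irreducible over $\mathbb Q$.

The first statement of the theorem was proved in Section 3. We now treat the two possible degrees of $q$.

### 4.2 The case $\deg q=2$

Let $q$ be monic, and assume that $n$ is odd or $q=u^2$. After re-scaling $t$ and renaming $g/q$ as $g$, we have

$$F^+=qG,\qquad G=\pi u_n+g,\qquad \pi=\pi^{(n)}.$$

If $G$ does not depend on $u_1,\dots,u_{n-1}$, we get (L1) or (L4) with $k=n$. Otherwise let $u_e$, $e=n-k$, be the highest of these variables that occurs.

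*Step 1: the conservation laws.* The function $\ell_\zeta=q\hat\lambda(\zeta)$ is affine, and $\ell_\zeta(G-\mathcal TG)\in\operatorname{Im}(S-\zeta)$ by (9). Some $\ell_\zeta$ is non-constant, since $\sum_\zeta\ell_\zeta=nq'$. For this $\zeta$, (5) with $j=n$ gives $\pi=S^n\mathcal T\pi$. So we may take $p_j=p_{-j}$, and $p_j=1$ for $0<j<k$. Put $p=p_k$.

For any $\zeta$, (5) with $j=e$ has contributions only from $s=0,k,-e,-n$. It reads

$$\Phi(\ell_\zeta)=\zeta^kS^e\mathcal T\,\Phi(\ell_\zeta),\tag{12}$$

where

$$\Phi(\ell)=\partial_0\big(\ell(u)\,\partial_eG\big)-\ell(u_n)\,\partial_e\pi=\partial_0(\ell\,\partial_eg)-\ell(0)\,\partial_e\pi .$$

Hence $\Phi(\ell_\zeta)=0$ whenever $\zeta^k\ne1$. For odd $n$ this holds because $S^e\mathcal T$ is an involution. For $q=u^2$ it holds because $\ell_\zeta$ is proportional to $\ell_1$.

The equations $\Phi(1)=\Phi(u)=0$ together would give $\partial_eG=0$. So all $\ell_\zeta$ with $\zeta^k\neq1$ are multiples of one function $\ell$, with $\Phi(\ell)=0$. By Fourier inversion,

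$$q(\lambda_j-\lambda_{j+k})=\delta_j\ell,\qquad\delta_j\in\mathbb C .$$

By (V1) and (V3), $\partial_0\partial_eg$ is $\pi^{(e)}$ times a function of $u$. If $\ell$ were constant, $\Phi(1)=0$ would make $p$ affine. But then $q\lambda_k=q'+\text{const}$, so $p$ would grow like $u^2$. Thus $\ell$ is non-constant, and after a shift of $u$ we have $\ell=u$. Therefore

$$q=u^2+q_1u+q_0,\qquad \partial_eg=\frac{c\,\pi^{(e)}}u,\qquad q\lambda_k=\beta u+q_1,$$

where $c$ is a constant, $\beta=2-\delta$ and $\delta=\delta_0=-\delta_e$.

*Step 2: condition (8).* In Lemma 2 we have $h=q\,(u_n\partial_e\pi+c\pi^{(e)}/u)$ and $f_{-k}=q(u_{-k})p(u)\pi^{(e)}$. The first summand of $h/f_{-k}$ is $\gamma S^n\big(u\lambda_k(u_{-k})\big)$, so it may be replaced by $u\lambda_k(u_{-k})$. Multiplying by $q(u_{-k})$, we obtain (8) with

$$\eta=u(\beta u_{-k}+q_1)+c\varkappa,\qquad \varkappa=\frac{q(u)}{u\,p(u)},\qquad 
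\gamma=\frac{q(u)\,\pi}{q(u_e)\,\pi_{-k}}=\prod_{j=0}^e\frac{p_j(u_j)}{p_{j+k}(u_j)},$$

$$z_n-z=\sum_{j=0}^e\delta_jS^j\big(uG-u\,\mathcal TG\big). \tag{13}$$

Here $\eta\ne0$. Indeed, suppose $\beta=0$ and $q_1u+c\varkappa=0$. If $c=0$, then $h=0$. If $c\neq0$, then $q_1\ne0$ and $p$ is proportional to $q/u^2$, so that $q\lambda_k=-q_1-2q_0/u\neq q_1$.

By (13), $z$ lives on $[-n,e]$. So $E=\eta_t+z\eta$ lives on $[-n-k,n]$, $\rho$ lives on $[-n-k,0]$, and $\gamma\rho_n$ lives on $[-k,n]$. For $0<j<e$ this implies $\partial_{j-n}\partial_jE=0$. On the other hand, (4) and (13) give $\partial_{j-n}\partial_jE=\delta_j\pi_{j-n}\eta$. Hence

$$\lambda_j=\lambda_{j+k}\qquad(0<j<e). \tag{14}$$

Now let $j\ge1$. By (13) and (14), $\partial_jz=-\delta u_{-k}\partial_jG_{-k}$, so

$$\partial_jE=(\partial_0\eta)\,q\,\partial_jG+\big(\beta u\,q(u_{-k})-\delta u_{-k}\eta\big)\partial_jG_{-k}.$$

Also $\partial_{-k}\rho_n=S^n\partial_{-n-k}E=-\beta u_nq(u_e)\pi_{-k}$, so (8) gives $\partial_{-k}\partial_jE=\beta\,\partial_j(q\pi u_n)$. Comparing the two expressions,

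$$\beta q\,\partial_jg+\partial_{-k}\Big(\big(\beta u\,q(u_{-k})-\delta u_{-k}\eta\big)\partial_jG_{-k}\Big)=0\qquad(j\ge1). \tag{15}$$

*Step 3: solution of (15).* For $j=e$ we get

$$2\beta(1-\delta)uu_{-k}+(\beta-\delta)(q_1u+c\varkappa)=0.$$

The case $\beta=0$ would give $\eta=0$, so $\beta=\delta=1$ and $p$ is non-constant. By (14), $\lambda_j=0$ for $0<j<n$ unless $k\mid j$. Since $\lambda_e=\lambda_k\ne0$, we have $n=kl$ and $\pi=p(u_k)p(u_{2k})\cdots p(u_e)$.

Put $\tilde g=g-c\,s^{(e)}/u$, which does not depend on $u_e$. Then (15) becomes

$$q\,\partial_j\tilde g+\partial_{-k}\big((q_0u-cu_{-k}\varkappa)\,\partial_j\tilde g_{-k}\big)=q_0c\,\frac{u\,\partial_js^{(e)}_{-k}}{u_{-k}^2}.$$

If $e>k$, the choice $j=e-k$ gives $q_0c=0$. If $e=k$, then $n$ is even and $q_0=0$. So the right-hand side vanishes, and $\tilde g$ cannot have a highest variable $u_j$ with $j\ge1$. Thus $\tilde g$ depends only on $u$ and drops out of (1).

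If $q_1=0$, then $p=\sqrt q$. For $q_0\neq0$ we have $c=0$ and obtain (L5). For $q_0=0$ we obtain (L1) or (L2) with $\psi=1$.

If $q_1\ne0$, we use (12) with $\zeta=1$ and $\ell_1=(l+1)u+lq_1$. It says that $\Phi(1)=-\pi^{(e)}\big(c/u^2+p'(u_e)\big)$ is invariant under $S^e\mathcal T$, so $p'-c/u^2$ is constant. If $c\ne0$, then $q_0=0$ and $\lambda_k=1/u$, which contradicts this. So $c=0$ and $p$ is affine. Now $q=(u+q_1)p/p'$ forces $p$ to be proportional to $u$, and we obtain (L4).

### 4.3 The case $\deg q=1$

Take $q=u$; here $n$ is arbitrary. After re-scaling $t$,

$$fu_n/u=w_D,\qquad w=u^\chi,\qquad D=n-d\ge1,$$

where $\chi$ is a monic polynomial of degree $d$ with rational coefficients and $\chi(0)\neq0$. Since $\hat\lambda(\zeta)=\zeta^D\chi(\zeta)/u$, the polynomial $\chi$ is coprime to $S^n-1$.

A Laurent polynomial *starts* and *ends* at its lowest and highest powers of $S$, and its *width* is their difference. We apply the same words to monomials $u^m$.

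**Lemma 4.** *The equation has the form*

$$u_t=u(1-S^{-n})H,\qquad H=S^n\mathcal TH=\psi(S)w+H',$$

*where $\chi$ and $\psi$ are monic and palindromic, and $\deg\psi=D$. The function $H'$ lives on $[1,n-1]$ and is a linear combination of shifts of the monomials $u\,s^{(j)}$, $0\le j<d$, where $s^{(0)}=1$. Those that occur have palindromic exponents.*

We call the monomials of $H'$, and their shifts, *short*.

*Proof.* By (9), $F/u\in\operatorname{Im}(S^n-1)$. For $H=F^+/u$ it follows that $H-S^n\mathcal TH=a(u)-a(u_n)$ for some function $a$. Subtracting $a(u)$ from $H$ leaves the equation unchanged and makes $H=S^n\mathcal TH$.

Now $H$ depends on $u_n$ only through $w_D$, and hence on $u$ only through $uu_1^{\chi_{d-1}}\cdots u_d^{\chi_0}$. By (V1) and (V3), $\chi$ is palindromic and $s^{(d)}\in\mathcal V$. By (V2), $s^{(0)},\dots,s^{(d)}$ span the elements of $\mathcal V$ that live on $[1,d]$.

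The operator $u_1\partial_1$ preserves $\mathcal V$. It is diagonalisable there, because algebraic functions contain no logarithms. By (V2) and induction, the elements of $\mathcal V$ are linear combinations of monomials, and hence so is $H$. We drop its constant term.

The sum of the monomials of $H$ that start with a given factor $u_s^x$, where $s\ge1$ and $x\neq0$, lies in $S^{s-1}\mathcal V$. By (V3), it contains no variable beyond $u_{s+d}$, and $x=1$ if it contains $u_{s+d}$. So it is a combination of the $S^{s-1}s^{(j)}$ or of the $u_sS^ss^{(j)}$, with $j\le d$.

Thus every monomial of $H$ ends with exponent 1, and by symmetry it also starts with exponent 1. It is therefore a shift of $u\,s^{(j)}$, where $j\le d$ is its width. Its mirror image occurs in $H$ and has the same width, so it is palindromic. ∎

Put $\omega=\chi\psi$, and let $u_e$, $e=n-k$, be the highest variable of $S^{-d}\chi(S)H-w_D$. If $e=0$, then $\omega=1+S^n$ and $H'=0$, which is (L1) with $k=n$.

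So let $e>0$. By symmetry, $H'$ lives on $[k,e]$, and $\omega_j=0$ for $0<j<k$ and for $e<j<n$. Put $\kappa=\omega_e$. Let $c_mu^m$ run over the terms of $H'$ that contain $u_e$, and write $m=S^{e-d}(\chi-\phi)$. Here $\phi$ depends on $m$, and $\phi(0)=1$.

**Condition (8) in terms of monomials.** Conjugation by $u$, or by a series with constant coefficients, preserves the form of (6). We have $u^{-1}Au=\sum_{j>0}u_j\partial_jH\,S^j$ and $\sum_ju_j\partial_j(u^m)S^j=u^m\,m(S)$. A further conjugation by $S^{-d}\chi$ therefore gives

$$w_DS^n+\Big(\kappa w_{e-d}+\sum_mc_mu^m\Big)S^e+\cdots .$$

For this operator $r=-S^{-d}\chi(S)H$, up to a constant. Define

$$\varepsilon^0=S^{-d}(1-S^{-k})\chi,\qquad \varepsilon^m=S^{-d}(1-S^e)\chi+(1-S^{-n})m. \tag{16}$$

Then $z=\varepsilon^0(S)H$ and $\gamma=u^{S^n\varepsilon^0}$, and Lemma 2 gives

$$\kappa\,\varepsilon^0(S)H+\sum_mc_m\,\frac{u^m}{w_{e-d}}\;\varepsilon^m(S)H=\rho-\gamma\rho_n. \tag{17}$$

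The function $\rho$ is also a combination of monomials. To see this, use (17) repeatedly to express $\rho$ through $\rho_{jn}$, until these two have no variable in common, and then fix the variables of $\rho_{jn}$.

Assign to a monomial $u^M$ the *weight* $\varepsilon^0+(1-S^{-n})M$. The operator $\gamma S^n$ sends $u^M$ to $u^{S^n(M+\varepsilon^0)}$ and multiplies the weight by $S^n$. Call two Laurent polynomials *equivalent* if their ratio is a power of $S^n$. Then (17) says that **the coefficients of terms with equivalent weights add up to zero**.

We write $(\varepsilon,u^M)$ for the term of (17) that comes from a monomial $u^M$ of $\varepsilon(S)H$. Its weight is $\varepsilon+(1-S^{-n})M$, and we call the width of this weight its *length*. Three facts will be used repeatedly.

**(a)** Modulo $S^n-1$ we have $\varepsilon^m\equiv\varepsilon^0\not\equiv0$.

**(b)** The weight of $(\varepsilon^0,w_j)$ is divisible by $\chi$. The polynomials $\varepsilon^m$, and the weights of $(\varepsilon^m,w_j)$ and of $(\varepsilon^0,\text{short monomial})$, are not. This holds because $\chi$ is coprime to $S^n-1$ and short monomials have width less than $d$.

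**(c)** Distinct $\varepsilon^m$ are inequivalent. Indeed, all of them lie in $(-n,e]$, so the only possibility is $\varepsilon^{m'}=S^n\varepsilon^m$. This means $m'=S^D\chi-S^{D+e}\phi$. Then $m'$ starts at $D$, so $k\le D$. Also the power $S^n$ must cancel, so $\deg\phi=k-D$. Hence $k=D$, $\phi=1$, $m=\chi-1$ and $m'=S^D\chi-S^n$. Thus $m$ is the mirror image of $m'$ in $n/2$. Since $m'$ is palindromic with ends $D$ and $n-D$, we get $m=m'$.

Let $\varepsilon$ start at $a$, end at $b$, and have width $W$. Then $\varepsilon(S)H$ lives on $[a,b+n]$. It contains $u_a$ only in $\varepsilon_aw_a$, and $u_{b+n}$ only in $\varepsilon_bw_{b+D}$. We call these the left and right *extreme* terms. If $M$ has ends $a'\le b'$, the length of $(\varepsilon,u^M)$ is at most

$$\max(W,\ b'-a,\ b-a'+n,\ b'-a'+n). \tag{18}$$

The two extreme terms of $\varepsilon^0$ have equivalent weights and opposite coefficients, so we discard them. The other monomials of $\varepsilon^0(S)H$ live on $[-d,e]$, and their terms have length at most $n+d$.

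**Lemma 5.** *Every $\varepsilon^m$ has width at most $d$.*

*Proof.* Suppose that the largest width is $W>d$. By (18), the longest terms are the extreme terms of the $\varepsilon^m$ of width $W$, and they have length $n+W$.

For such an $\varepsilon$ put $\tilde\varepsilon=S^{-a}\varepsilon-\chi(S^{W-d}-1)$, which is nonzero by (b). When shifted so as to start at 0, the right and left extreme weights are

$$\tilde\varepsilon+\chi(S^{n+W-d}-1)\qquad\text{and}\qquad S^n\tilde\varepsilon+\chi(S^{n+W-d}-1).$$

By (c), a right extreme term can cancel only against a left one. So every $\tilde\varepsilon$ equals $S^n\tilde\varepsilon'$ for some $\varepsilon'$ of width $W$. This fails for the $\tilde\varepsilon$ that starts lowest. ∎

**Lemma 6.** *We have $n=kl$ and $\omega=[l+1]$. There is at most one $m$, and it is of one of two types:*

$$\text{(I)}\qquad \phi\psi=1+S^k,\qquad m\psi=S^{D+k}[l-1],\qquad \varepsilon^m=S^{-d}\,\frac{1-S^e}\psi,\qquad l\text{ odd};$$

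$$\text{(II)}\qquad \phi\psi=1+S^{N},\qquad m=S^D\phi\,\frac{S^{N-k}-1}{S^k-1},\qquad \varepsilon^m=S^{N-k-d}\phi\,(1-S^{N-k}),\qquad N=\frac{n+k}2 .$$

*Proof.* By Lemma 5 and (18), the terms of length $n+d$ are the following.

1. The terms $(\varepsilon^0,w_j)$ with $-d\le j\le e-d$. Their weights end at $j+d\in[0,e]$.
2. The terms $(\varepsilon^0,u^m)$, which have the same weights as $(\varepsilon^m,w_{e-d})$. Also the terms $(\varepsilon^0,u^M)$ with $u^M$ short and starting at $-d$, whose weights end at 0. All these weights have first and last coefficients $-1,1$.
3. The terms $(\varepsilon^m,w_j)$, other than the extreme terms of an $\varepsilon^m$ of width $d$. Their weights have ends $j-n$ and $j+d$, with coefficients $-1,1$.
4. The extreme terms of an $\varepsilon=\varepsilon^m$ of width $d$. The right one has first and last coefficients $\varepsilon_a-1,\,1$, and the left one has $-1,\,\varepsilon_b+1$. If $\varepsilon_a=1$, respectively $\varepsilon_b=-1$, the term is shorter and does not belong to this list.

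Terms of kinds 2 and 4 from $\varepsilon^0$ and $\varepsilon^m$ are distinguished by their end coefficients, and kind 1 is separated from the rest by (b). In kinds 3 and 4 the weight determines $j$ and $\varepsilon^m$. By (c), no two terms of kind 3 are equivalent, and a term of kind 4 has nothing to cancel against. Hence $\varepsilon_a=1$ and $\varepsilon_b=-1$ whenever $\varepsilon^m$ has width $d$.

A term of kind 3 can cancel only against one of kind 2. This requires $\kappa\ne0$, and either $j=e-d$ or $j\equiv-d\pmod n$. The coefficient of $w_j$ in $\varepsilon(S)H$ is that of $S^j$ in $\varepsilon\psi$.

If $\kappa=0$, then some $m$ exists, and the above gives $\varepsilon^m\psi\equiv0$ modulo $S^n-1$. But by (a), $S^d\varepsilon^m\psi\equiv(1-S^{-k})\omega$, whose constant term modulo $S^n-1$ is $2-\kappa$. So $\kappa\ne0$.

The terms of kind 1 are pairwise inequivalent, so they all vanish. This says $(1-S^{-k})\omega=S^n-S^{-k}$, so $n=kl$ and $\omega=[l+1]$.

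Now $S^d\varepsilon^m\psi\equiv1-S^e$ modulo $S^n-1$. The indices $j$ of kind 3 differ by less than $n$. Therefore

$$S^d\varepsilon^m\psi=S^{in}-S^e+\iota\,S^{x}(1-S^n),\qquad i,\iota\in\{0,1\},$$

and if $\iota=1$, both $in$ and $e$ lie strictly between $x$ and $x+n$. By (16), the left-hand side equals $(1-S^e)\omega-(1-S^n)S^{-D}m\psi$. Since $(1-S^e)\omega+S^e-S^n=(1-S^n)[l]$, we find

$$S^{-D}m\psi=[l]-(1-i)-\iota S^x,\qquad \phi\psi=1+(1-i)S^k+\iota S^{x+k}.$$

The polynomial $m\psi$ is palindromic with end coefficients 1. There are four cases.

- If $(i,\iota)=(1,0)$, then $\psi=1$, contrary to $D\ge1$.
- If $(i,\iota)=(0,1)$, then $x<0$ and the first coefficient of $m\psi$ is $-1$, which is impossible.
- If $(i,\iota)=(0,0)$, we get type (I). Here $l$ is odd, because $\psi\neq1$ divides both $1+S^k$ and $[l+1]$.
- If $(i,\iota)=(1,1)$, then $0<x<e$, and palindromy forces $x=e/2=N-k$. This is type (II).

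In each type $m$ is determined by $\psi$. In type (II), $m$ starts at $D$, and by Lemma 4 it agrees with $S^{e-d}\chi$ beyond that position. So $\deg\phi\le k$ and $D\ge e/2$. In type (I), $D\le k\le e/2$. If both types occurred, we would have $l=3$ and $\psi=1+S^k$, which does not divide $1+S^{2k}$. ∎

**Lemma 7.** *Let $H''\ne0$ be a combination of short monomials living on $[k,e]$.*

*(i) The terms coming from $\varepsilon^0(S)H''$ do not cancel among themselves.*

*(ii) If the terms coming from $\varepsilon^m(S)H''$ cancel among themselves, then $H''=\psi'(S)u^m$, where $\varepsilon^m\psi'$ is $1-S^e$ times a constant and a power of $S$.*

*Proof.* (i) Let $M$ have a positive last coefficient. Then $S^n(M+\varepsilon^0)$ has a positive last coefficient and ends at $n$ or later. The monomials of $\varepsilon^0(S)H''$ end at $e$ or earlier, so no two of them have equivalent weights.

(ii) Let $\varepsilon=\varepsilon^m$ have ends $a,b$ and width $W<n$. The monomials of $\varepsilon(S)H''$ live on $[a+k,b+e]$. Two of them, $u^M$ and $u^{M'}$, give equivalent terms only if, possibly after interchanging them,

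$$M'=S^{in}M+(S^n+\dots+S^{in})\varepsilon\qquad\text{for some }i\ge1.$$

Then $M'$ starts at $a+n$ and contains the power $S^{a+in}$, so $i=1$. As $M+\varepsilon=S^{-n}M'$ ends before $b$, the polynomial $M$ ends at $b$. So every monomial of $\varepsilon(S)H''$ starts at $a+n$ or ends at $b$.

Let $\psi'(S)\,u\,s^{(j)}\neq0$ be the part of $H''$ of width $j$. Since $\varepsilon(1)=0$, the product $\varepsilon\psi'$ is a multiple of $S^{a+n}-S^{b-j}$. Its width is $L=n-W+j$. On the other hand $L\le W+(e-k-j)$. Adding the two relations gives $L\le e$. Thus $\varepsilon$ divides $1-S^L$, with $n-W\le L\le e$.

In type (I), $W=e-D$, so $L>k$, and $(1-S^e)/(1+S^k)$ divides $1-S^L$. For $l\ge5$ this polynomial vanishes at a primitive $e$-th root of unity, and for $l=3$ it equals $1-S^k$. In both cases $L=e$.

In type (II), $L$ is a multiple of $e/2$. If $L=e/2$, then $\phi=1$ and $n-W=N>L$, which is impossible. So again $L=e$.

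Hence $j=W-k$, which in both types is the width of $m$. ∎

We can now finish. The terms $(\varepsilon^0,w_j)$ cancel by Lemma 6. If there is no $m$, Lemma 7(i) gives $H'=0$, and the equation is (L1).

Otherwise we split (17) by total degree, which $\gamma S^n$ preserves. The polynomial $\psi$ is a product of cyclotomic polynomials, so $\deg w-\deg u^m=\phi(1)=2/\psi(1)>0$.

The lowest homogeneous component of $H$ therefore consists of short monomials and satisfies the hypothesis of Lemma 7(ii). So it equals $\psi'(S)u^m$. If $H'$ had components of higher degree, the highest of them would contradict Lemma 7(i). Thus $H'=\psi'(S)u^m$, and a re-scaling of $u$ makes $c_m=-1$.

In type (I), $\psi'=-S^{-D}\psi$, which gives (L2). In type (II), $\phi$ divides both $1+S^{N-k}$ and $1+S^N$, so its roots satisfy $\xi^k=1$ and $\xi^N=-1$. For odd $l$ this forces $\phi=1$. For even $l$ it gives $\phi\mid1+S^{k/2}$, and equality holds because $\chi=\phi\,(S^N-1)/(S^k-1)$ is a polynomial. This is (L3).

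### 4.4 Substitutions and Lax representation

It remains to prove that the listed equations are distinct and to establish the converse statement of Theorem 2.

An equivalence maps the roots of $q$ to the roots of $q$. For (L1)–(L3) it is therefore a re-scaling. It preserves the exponents of all monomials, and these determine the family, $k$ and $\chi$. Equations (L4) and (L5) are distinguished by $f$.

The form (1) follows from the palindromy of $\chi,\chi',\psi$. Condition (2) holds because $[l+1]$ does not vanish at $n$-th roots of unity, and, for (L4), because $\hat\lambda(\zeta)$ has a pole at $u=-1$.

As in [4], integrability is certified by substitutions and Lax representations.

- The substitution $w=u^\chi$ maps (L1) to the stretched Narita–Itoh–Bogoyavlensky lattice $w_t=w\sum_{j=1}^l(w_{jk}-w_{-jk})$ [8]. The substitution $w=(u_n+1)u^{[l]}$ does the same for (L4) [4, 9].
- For $\psi=1$, (L2) is the stretched discrete Sawada–Kotera equation of Adler and Postnikov [10]. The substitution $u\mapsto u^\psi$ maps it to the other equations (L2).
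- Equation (L5) is a stretching of the family whose Lax representation was found in [4]. Its five-point member is due to [2].
- For $k=1$, (L3) is the family found by Adler and, independently, in [4]. Adler's Lax representation is printed in [4, Section 7]. The following proposition extends it to all of (L3), including even $l$.

**Proposition 4.** *In the notation of (L3), put $a=u^\chi$, $b=u^{\chi'}$, $x=b\,a_{N-k}$ and $\alpha=\sum_{j=1}^l(b-a)_{-jk}$, and let*

$$P=aS^{n+k}+S^k,\qquad Q=bS^n+1,$$

$$U=-x_{-N}S^n+\alpha+S^{-n},\qquad V=-xS^n+\alpha+b-b_{-n}+S^{-n}.$$

*Then (L3) is equivalent to $P_t=VP-PU$, $Q_t=VQ-QU$. In particular, $L=Q^{-1}P$ satisfies $L_t=[U,L]$.*

*Proof.* We have $\chi'+S^{N-k}\chi=\chi+S^N\chi'=\phi\,[l]$, so $x=b\,a_{N-k}=a\,b_N$. Using $2N=n+k$, this makes the highest terms of both operator equations vanish. The terms of orders $0$ and $-n$ in the equation for $Q$ vanish identically. The corresponding terms for $P$ vanish because $\alpha_k-\alpha=(1-S^{-n})(b-a)$. What remains is

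$$(\log a)_t=(1-S^{-n})\big([l+1]\,a-(S^k[l]+S^N)\,b\big),$$

$$(\log b)_t=(1-S^{-n})\big(([l]-S^{N-k})\,a-S^k[l-1]\,b\big).$$

These are the results of applying $\chi(S)$ and $\chi'(S)$ to (L3), written for $\log u$. Since $\chi$ and $\chi'$ are coprime, together they are equivalent to (L3). ∎

This completes the proof of Theorem 2. Equation (3) is the case $k=l=2$ of (L3), with $a=uu_1u_2$ and $b=u$.

## 5 Summary and Discussion

We have classified the non-degenerate algebraic equations (1) of every odd order, and those of every even order for which $q$ has one root. One higher symmetry suffices, and only the first $n$ integrability conditions are used. For odd $n$, every equation in the list is obtained from the families of [4] by stretching and monomial substitutions. For $n$ divisible by four there are in addition the equations (L3) with even $l$. For these we have given a Lax representation, but we have not constructed their higher symmetries.

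Three cases remain open.

1. **Equations violating (2).** They include linear equations, higher flows of the Volterra hierarchy and three of the equations of [4].
2. **Even $n$ with two distinct roots of $q$.** Here (12) does not force $\Phi(\ell_\zeta)=0$ when $\zeta^k=-1$. Equations (E9) and (E16) in the first paper of [2] show that the list is longer already for $n=2$.
3. **Transcendental right-hand sides**, which the formal series of [4] allow. For $n\geq5$ they give further equations. For example, one may take $\chi=1-\frac{1+\sqrt5}{2}S+S^2$ and $k=n=5$ in (L1).
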